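\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\op}{\operatorname}

\begin{document}

\title{A short proof that infinite staircases are rare among rational ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
McDuff and Schlenk found an infinite staircase in the problem of symplectically embedding a four-dimensional ellipsoid into a ball. Cristofaro-Gardiner showed that if the target is an ellipsoid of rational eccentricity other than $1$, $2$ or $3/2$, then there is no staircase: outside finitely many intervals, on which the embedding function is linear, volume is the only obstruction. We give a short proof of this theorem from the same general results. A factorization identity replaces the estimates on the accumulation point, and the delicate eccentricity $4/3$ is settled by reflecting a rectangle through its center.
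\end{abstract}

\section{Introduction}

\subsection{The main theorem}

We write $X\to Y$ if the symplectic manifold $X$ admits a smooth embedding into $Y$ that preserves the symplectic forms. This note is about the case where both are four-dimensional {\em ellipsoids}
\[
E(u,v):=\left\{(z_1,z_2)\in\mathbb{C}^2 \;\middle|\; \frac{\pi|z_1|^2}{u}+\frac{\pi|z_2|^2}{v}<1\right\}.
\]
Fix the {\em eccentricity} $b\ge1$ of the target, and for $a\ge1$ put
\[
c_b(a):=\inf\{\lambda \mid E(1,a)\to E(\lambda,\lambda b)\}.
\]
Comparing volumes gives $c_b(a)\ge\sqrt{a/b}$. A point where $c_b$ is not smooth is called {\em singular}, and $c_b$ has an {\em infinite staircase} if there are infinitely many such points.

McDuff and Schlenk \cite{ms} computed $c_1$ and found an infinite staircase built from Fibonacci numbers. There are also staircases for $b=2$ and $b=3/2$, see \cite{fm,cgk}. Cristofaro-Gardiner and Kleinman \cite{cgk} conjectured that no other rational $b$ has one, and Cristofaro-Gardiner proved this in the following form.

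\begin{theorem}[\cite{cg}]
\label{thm:main}
Let $b\ge1$ be a rational number different from $1$, $2$ and $3/2$. Then there are finitely many compact intervals such that $c_b$ is linear on each of them and $c_b(a)=\sqrt{a/b}$ outside their union.
\end{theorem}

Here linear functions may have a constant term. Our aim is to give a simpler proof of Theorem~\ref{thm:main}.

\begin{remark}
The only earlier proof that we know of is the one in \cite{cg}. It starts from general results about the embedding function and its accumulation point \cite{cghmp}, and from McDuff's embedding criterion \cite{m}. We start from these too, and we use no result proved in \cite{cg}. The two long parts of that proof are replaced as follows.
\begin{itemize}
\item In \cite{cg}, the accumulation point is written in radicals, estimated in several ranges of $b$ with a list of exceptions checked separately, and then compared with seven lower bounds for $c_b$. We never solve for it or estimate a radical. Three lower bounds and the identity \eqref{eqn:identity} suffice.
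\item For $b=4/3$, the argument in \cite{cg} compares the lattice points in two thin triangles through estimates on fractional parts, adds a boundary correction, and computes two Ehrhart quasipolynomials. We use the three-line Lemma~\ref{lem:reflect} and one elementary count.
\end{itemize}
\end{remark}

For comparison, irrational ellipsoids never have a staircase, see \cite{cgmm}. Analogues of the case $b=4/3$ occur for Hirzebruch surfaces, and are treated in \cite{mpw} by Cremona reduction.

\subsection{Reflexive polygons}

A convex lattice polygon with exactly one interior lattice point is called {\em reflexive}. It is conjectured in \cite{cghmp} that a rational convex toric domain can have an infinite staircase only if its moment polygon is reflexive up to scale. The moment polygon of an ellipsoid is a right triangle, and the eccentricities $1$, $2$, $3/2$ are realized by the reflexive triangles with legs $(3,3)$, $(2,4)$, $(2,3)$. So, as observed in \cite{cg}, Theorem~\ref{thm:main} has the following consequence.

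\begin{corollary}
The reflexive polygon conjecture is true for four-dimensional ellipsoids.
\end{corollary}

\subsection{Acknowledgements}

Several ideas below come from earlier work. The plan of testing the accumulation point against low ECH capacities, the squeezing argument in \S\ref{sec:proof}, and the formula in Proposition~\ref{prop:43} are due to Cristofaro-Gardiner \cite{cg}. His proof of that formula matches the lattice rows at heights $j$ and $\lfloor t/6\rfloor-j$, and this suggested our use of Lemma~\ref{lem:reflect}. The lemma itself is the classical trick of counting half of a rectangle. The counting form of McDuff's criterion is from \cite{cgk}. Reading the accumulation equation as a condition on the sum and product of the legs of a triangle is also known; see for example \cite{magill}.

\section{Proof of the main theorem}

\subsection{Outline of the argument}

Write $b=k/l$ in lowest terms. In \S\ref{sec:where} we see that a staircase forces $E(l,k)$ to be fully filled by the ellipsoid $E(x,y)$ with $xy=kl$ and $x+y=k+l+1$. In \S\ref{sec:bound} we record three obstructions, and in \S\ref{sec:obstructed} we show that they forbid this filling unless $b\in\{1,2,3/2\}$ or $k=2l-2$. When $k=2l-2$, the embedding function turns out to be linear on both sides of the accumulation point, so there is no staircase after all. This is shown in \S\ref{sec:proof}. Only the right-hand side for $b=4/3$ needs a separate argument, which is given in \S\ref{sec:43}.

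\subsection{Describing the accumulation point}
\label{sec:where}

From now on $k\ge l\ge1$ are coprime integers and $b=k/l$. It is convenient to take the target to be $E(l,k)$, so we work with
\[
c(a):=\inf\{\lambda\mid E(1,a)\to E(\lambda l,\lambda k)\}=\frac{c_b(a)}{l}.
\]
The volume bound becomes $c(a)\ge\sqrt{a/(kl)}$. The inclusions $E(1,a)\subset E(1,a')\subset E(a'/a,a')$ give
\begin{equation}
\label{eqn:squeeze}
c(a)\le c(a')\le\frac{a'}{a}\,c(a)\qquad\text{for }a\le a'.
\end{equation}

The moment triangle of $E(l,k)$ has vertices $(0,0)$, $(l,0)$, $(0,k)$. Twice its area is $\op{vol}=kl$, and its lattice perimeter is $\op{per}=k+l+1$. The following holds for every finite type convex toric domain, in particular for those whose moment polygon is a lattice polygon. We state it for $E(l,k)$.

\begin{theorem}[{\cite[Prop.~2.1 and Thm.~1.13]{cghmp}}]
\label{thm:acc}
\leavevmode
\begin{enumerate}
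\item[(i)] The function $c$ is continuous and equals $\sqrt{a/\op{vol}}$ for all large $a$. It is piecewise linear near any point where $c(a)>\sqrt{a/\op{vol}}$, provided that this point is not a limit of singular points.
\item[(ii)] If $c$ has infinitely many singular points, then they accumulate at the solution $a_0\ge1$ of
\begin{equation}
\label{eqn:acc}
a^2-\left(\frac{\op{per}^2}{\op{vol}}-2\right)a+1=0,
\end{equation}
and $c(a_0)=\sqrt{a_0/\op{vol}}$.
\end{enumerate}
\end{theorem}

Rather than solve \eqref{eqn:acc}, we consider
\[
f(z):=(k-z)(l-z)-z=z^2-(k+l+1)z+kl.
\]
Since $f(0)>0$ and $f(l)=f(k+1)=-l<0$, the roots $x<y$ of $f$ are real and satisfy
\begin{equation}
\label{eqn:roots}
0<x<l,\qquad y>k+1,\qquad xy=kl,\qquad x+y=k+l+1.
\end{equation}
The equation $f(x)=0$ says that
\begin{equation}
\label{eqn:identity}
x=(k-x)(l-x).
\end{equation}
Now \eqref{eqn:acc} can be written as $(a+1)^2/a=(x+y)^2/(xy)$. Hence
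\[
a_0=y/x,\qquad \sqrt{a_0/\op{vol}}=1/x.
\]

\subsection{Three lower bounds}
\label{sec:bound}

Let $N_0(u,v)\le N_1(u,v)\le\cdots$ be the numbers $iu+jv$, for $(i,j)\in\mathbb{Z}_{\ge0}^2$, listed with multiplicity. These are the ECH capacities of $E(u,v)$. In the next theorem, necessity is due to Hutchings \cite{h} and sufficiency to McDuff.

\begin{theorem}[{\cite[Thm.~1.1]{m}}]
\label{thm:mcduff}
The ellipsoid $E(u,v)$ embeds symplectically into the closure of $E(u',v')$ if and only if $N_n(u,v)\le N_n(u',v')$ for all $n\ge0$.
\end{theorem}

Thus $c(a)\le\lambda$ if and only if $N_n(1,a)\le\lambda N_n(l,k)$ for all $n$. Put
\[
L_{u,v}(t):=\#\{(i,j)\in\mathbb{Z}_{\ge0}^2\mid iu+jv\le t\},
\]
so that $N_n(u,v)\le t$ exactly when $L_{u,v}(t)>n$. Then
\begin{equation}
\label{eqn:criterion}
c(a)\le\lambda\iff L_{1,a}(\lambda t)\ge L_{l,k}(t)\ \text{ for all integers }t\ge0.
\end{equation}
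Indeed, for the forward direction take $n=L_{l,k}(t)-1$, and for the converse take $t=N_n(l,k)$, which is an integer.

Let $s:=\lfloor k/l\rfloor+1$. Then $s\ge2$ and $(s-1)l\le k<sl$.

\begin{lemma}
\label{lem:bounds}
For all $a\ge1$ we have
\[
c(a)\ge\frac{\min(a,s)}{k},\qquad c(a)\ge\frac{\min(a,s+1)}{sl},
\]
and if $l=1$ we also have
\[
c(a)\ge\frac{\min(a,k+3)}{k+1}.
\]
\end{lemma}

\begin{proof}
Let $n,t$ be positive integers with $L_{l,k}(t)>n$. If $\lambda t<\min(a,n)$, then $i+aj\le\lambda t$ forces $j=0$ and $i<n$, so $L_{1,a}(\lambda t)\le n$. By \eqref{eqn:criterion}, it follows that $c(a)\ge\min(a,n)/t$.

The points $(0,0),\dots,(s-1,0)$ and $(0,1)$ show that $L_{l,k}(k)>s$. Adding $(s,0)$ shows that $L_{l,k}(sl)>s+1$. If $l=1$, then $s=k+1$, and adding $(1,1)$ as well shows that $L_{1,k}(k+1)>k+3$.
\end{proof}

\subsection{The accumulation point is usually obstructed}
\label{sec:obstructed}

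\begin{proposition}
\label{prop:obstructed}
If $c(a_0)=1/x$, then $b\in\{1,2,3/2\}$ or $k=2l-2$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:bounds} at $a_0=y/x$. Since $y>k+1$, the three bounds become
\begin{equation}
\label{eqn:tests}
sx\le k,\qquad \min\bigl(y,(s+1)x\bigr)\le sl,\qquad (k+3)x\le k+1\ \text{ if }l=1.
\end{equation}

{\em Case 1: $l=1$.} The third inequality reads $2x\le(k+1)(1-x)$. Substitute \eqref{eqn:identity} on the left and divide by $1-x>0$. This gives $2(k-x)\le k+1$, so $k\le1+2x<3$. Thus $b\in\{1,2\}$.

{\em Case 2: $l\ge2$ and $y>sl$.} The second inequality reads $x\le s(l-x)$, which by \eqref{eqn:identity} means $k-x\le s$. As $l$ does not divide $k$, we have $k\ge(s-1)l+1$. Therefore
\[
(s-1)(l-1)\le k-s\le x\le\frac{s}{s+1}\,l.
\]
The right side is less than $l\le2(l-1)$, so $s=2$. The chain now reads $l-1\le k-2\le2l/3$. Hence $(k,l)=(3,2)$ or $(4,3)$, and the latter satisfies $k=2l-2$.

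{\em Case 3: $l\ge2$ and $y\le sl$.} We have $x\le k/s$, $y\le sl$ and $xy=kl$, so $k=sx$ and $y=sl$. In particular $x=k+l+1-y$ is an integer. Dividing \eqref{eqn:identity} by $x$ gives $1=(s-1)(l-x)$. Hence $s=2$ and $x=l-1$, so $k=2l-2$.
\end{proof}

\subsection{The case of $E(3,4)$}
\label{sec:43}

\begin{proposition}
\label{prop:43}
If $(k,l)=(4,3)$, then $c(a)=(a+3)/12$ for $3\le a\le4$.
\end{proposition}

We bound the count for the domain from below by a reflection, and we compute the count for the target exactly.

\begin{lemma}
\label{lem:reflect}
If $I,J\ge0$ are integers with $I+aJ\le2T$, then
\[
L_{1,a}(T)\ge\tfrac12(I+1)(J+1).
\]
\end{lemma}

\begin{proof}
The map $(i,j)\mapsto(I-i,J-j)$ is an involution of the lattice points in $[0,I]\times[0,J]$. The values of $i+aj$ at a point and at its image add up to $I+aJ\le2T$, so one of the two is at most $T$.
\end{proof}

\begin{lemma}
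\label{lem:count}
For integers $t\ge0$ we have $L_{3,4}(t)=\left\lfloor\dfrac{(t+4)^2+8}{24}\right\rfloor$.
\end{lemma}

\begin{proof}
For $t=0,\dots,11$, both sides take the values $1,1,1,2,3,3,4,5,6,7,8,9$. Replacing $t$ by $t+12$ increases the right side by $t+10$. On the left, the solutions of $3i+4j\le t+12$ with $j\ge3$ number $L_{3,4}(t)$. Those with $j\le2$ number
\[
\left\lfloor\frac{t+12}{3}\right\rfloor+\left\lfloor\frac{t+8}{3}\right\rfloor+\left\lfloor\frac{t+4}{3}\right\rfloor+3=t+10,
\]
because the three numerators are distinct modulo $3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:43}]
Put $\lambda=(a+3)/12$. Given an integer $t\ge0$, write $t=6J+r$ with $J,r$ integers and $0\le r\le5$, and set $I=3J+r$. Since $a\ge3$,
\[
I+aJ=(a+3)J+r\le(a+3)\left(J+\frac r6\right)=2\lambda t.
\]
Lemmas~\ref{lem:reflect} and \ref{lem:count} now give
\[
L_{1,a}(\lambda t)\ge\frac{(3J+r+1)(J+1)}{2}=\frac{(t+4)^2-(r-2)^2}{24}\ge L_{3,4}(t)-\frac{17}{24},
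\]
where we used $(r-2)^2\le9$. Both counts are integers, so $L_{1,a}(\lambda t)\ge L_{3,4}(t)$. By \eqref{eqn:criterion}, $c(a)\le\lambda$.

For the reverse inequality, note that $L_{3,4}(12)=11$. When $3\le a\le4$, the inequality $i+aj<a+3$ has at most ten solutions in $\mathbb{Z}_{\ge0}^2$: at most seven with $j=0$, three with $j=1$, and none with $j\ge2$. So for every $\lambda'<\lambda$ we have $L_{1,a}(12\lambda')<L_{3,4}(12)$, and \eqref{eqn:criterion} gives $c(a)\ge\lambda$.
\end{proof}

\subsection{Finishing the proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $b\notin\{1,2,3/2\}$, and suppose that $c$ has infinitely many singular points. By Theorem~\ref{thm:acc}(ii), they accumulate at $a_0$, and $c(a_0)=1/x$. Proposition~\ref{prop:obstructed} then gives $k=2l-2$. As $k\ge l$ are coprime, we have $l\ge3$ and $s=2$. The roots of $f$ are $x=l-1$ and $y=2l$, so
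\[
a_0=\frac{2l}{l-1}\in(2,3],\qquad c(a_0)=\frac2k=\frac{a_0}{2l}.
\]
The first two bounds of Lemma~\ref{lem:bounds}, together with \eqref{eqn:squeeze}, yield
\begin{align*}
\frac2k\le c(a)&\le c(a_0)=\frac2k &&\text{for }2\le a\le a_0,\\
\frac{a}{2l}\le c(a)&\le\frac{a}{a_0}\,c(a_0)=\frac{a}{2l} &&\text{for }a_0\le a\le3.
\end{align*}
Thus $c$ is linear on an interval to the left of $a_0$. If $l>3$, then $a_0<3$, so $c$ is also linear on an interval to the right of $a_0$. If $l=3$, then $a_0=3$, and the same is true by Proposition~\ref{prop:43}. In either case the singular points cannot accumulate at $a_0$, which is a contradiction.

So $c$ has finitely many singular points. By Theorem~\ref{thm:acc}(i), the set
\[
U:=\left\{a\ge1\;\middle|\; c(a)>\sqrt{a/(kl)}\right\}
\]
is bounded and open in $[1,\infty)$, and $c$ is piecewise linear on it. Every component of $U$ that does not contain $1$ contains a singular point. Otherwise, the graph of $c$ over that component would be a chord of the concave curve $\sqrt{a/(kl)}$, and so would lie below it. Hence $U$ has finitely many components, and the singular points cut these into finitely many intervals on which $c$ is linear. Since $c_b=l\cdot c$, the closures of these intervals have the required properties.
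\end{proof}

\begin{thebibliography}{99}

\bibitem{cg} D.~Cristofaro-Gardiner, {\em Special eccentricities of rational four-dimensional ellipsoids}, Algebr. Geom. Topol. {\bf 22} (2022), 2267--2291; arXiv:2004.13647.

\bibitem{cghmp} D.~Cristofaro-Gardiner, T.~S.~Holm, A.~Mandini and A.~R.~Pires, {\em On infinite staircases in toric symplectic four-manifolds}, J. Differential Geom. {\bf 129} (2025); arXiv:2004.13062.

\bibitem{cgk} D.~Cristofaro-Gardiner and A.~Kleinman, {\em Ehrhart polynomials and symplectic embeddings of ellipsoids}, arXiv:1307.5493.

\bibitem{cgmm} D.~Cristofaro-Gardiner, N.~Magill and D.~McDuff, {\em Curvy points, the perimeter, and the complexity of convex toric domains}, arXiv:2506.23498.

\bibitem{fm} D.~Frenkel and D.~M\"uller, {\em Symplectic embeddings of 4-dimensional ellipsoids into cubes}, J. Symplectic Geom. {\bf 13} (2015), 765--847.

\bibitem{h} M.~Hutchings, {\em Quantitative embedded contact homology}, J. Differential Geom. {\bf 88} (2011), 231--266.

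\bibitem{magill} N.~Magill, {\em Full fillings at the accumulation point and triangular limits of almost toric diagrams}, arXiv:2611.10270.

\bibitem{mpw} N.~Magill, A.~R.~Pires and M.~Weiler, {\em A classification of infinite staircases for Hirzebruch surfaces}, arXiv:2308.08065.

\bibitem{m} D.~McDuff, {\em The Hofer conjecture on embedding symplectic ellipsoids}, J. Differential Geom. {\bf 88} (2011), 519--532.

\bibitem{ms} D.~McDuff and F.~Schlenk, {\em The embedding capacity of 4-dimensional symplectic ellipsoids}, Ann. of Math. (2) {\bf 175} (2012), 1191--1282.

\end{thebibliography}

\end{document}
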